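\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\rt}[1]{\overrightarrow{#1}}
\newcommand{\lt}[1]{\overleftarrow{#1}}
\newcommand{\demph}[1]{\textsl{#1}}

\title{Total Nonassociativity Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Catalan number, associative spectrum, undecidability, Thompson's group.}

\begin{document}

\begin{abstract}
A binary operation $*$ is totally nonassociative if, for every $n$, the $C_n$ parenthesizations of $x_0*\dotsb*x_n$ define different functions.
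Hein and Huang asked for a characterization of these operations, and of the operations that attain the modular Catalan numbers $C_{k,n}$.
We prove that no algorithm decides total nonassociativity from a finite multiplication table, even for operations $x*y=Ax+By$ over the field with two elements.
In contrast, $k-1$ explicit laws determine whether a $k$-associative operation attains $C_{k,n}$.
We also prove that almost all finite operations are totally nonassociative, as suggested by Cs\'ak\'any and Waldhauser.
\end{abstract}

\maketitle

\section{Introduction}

Given a binary operation $*$ on a set $X$, write $C_{*,n}$ for the number of functions $X^{n+1}\to X$ that arise from parenthesizations of $x_0*\dotsb*x_n$.
This number lies between $1$ and the Catalan number $C_n=\frac1{n+1}\binom{2n}{n}$.
One identity in three variables tells us whether $C_{*,n}=1$ for all $n$.
At the other extreme, $*$ is \demph{totally nonassociative} if $C_{*,n}=C_n$ for all $n$, that is, if it obeys no generalized associative law of any size.
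Exponentiation, the cross product, and Boolean implication are examples~\cite{CW}.

Hein and Huang~\cite{HH} studied a family between these extremes.
With unparenthesized products evaluated from left to right, they call $*$ \demph{$k$-associative} if
\[ x_0*x_1*\dotsb*x_{k+1}=x_0*(x_1*\dotsb*x_{k+1}). \]
The \demph{modular Catalan number} $C_{k,n}$ counts parenthesizations up to this law.
It is an upper bound for $C_{*,n}$ when $*$ is $k$-associative, attained by $x*y=\omega x+y$ with $\omega$ a primitive $k$th root of unity.
In~\cite[Section 7.1]{HH} they ask for a characterization of the operations with $C_{*,n}=C_n$ and of those with $C_{*,n}=C_{k,n}$.

The first question has been answered for several classes of operations.
Cs\'ak\'any and Waldhauser~\cite{CW}, who named the sequence $(C_{*,n})$ the \emph{associative spectrum}, treated all two-element and many three-element operations.
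Braitt, Hobby, and Silberger~\cite{BHS1} gave a general sufficient condition.
Lehtonen and Waldhauser settled the question for graph algebras~\cite{LW1} and, following work of Belousov~\cite{Belousov}, for linear quasigroups~\cite{LW2}.
Further operations built from groups were recently analyzed by Moura~\cite{Moura}.
Our main result is that, for finite operations in general, no effective characterization exists.

\begin{theorem}\label{thm:main}
From a Turing machine $T$ one can compute $d\times d$ matrices $A$ and $B$ with entries $0$ and $1$ such that, for every field $K$, the operation
\[ x*y=Ax+By \qquad (x,y\in K^d) \]
is totally nonassociative if and only if $T$ does not halt on the blank tape.
Consequently, total nonassociativity of a finite multiplication table is undecidable, and is $\Pi^0_1$-complete.
\end{theorem}

Each single number $C_{*,n}$ is computable from a finite table.
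The theorem shows that the first law of an operation may appear uncomputably late.

\begin{corollary}\label{cor:main}
\textup{(i)} There is no computable function $f$ such that every operation on a finite set $X$ with $C_{*,n}=C_n$ for all $n\le f(|X|)$ is totally nonassociative.

\noindent\textup{(ii)} It is undecidable whether a finite operation satisfies $\limsup_n C_{*,n}^{1/n}=4$.
\end{corollary}

For $k$-associative operations, the second question has a positive answer.
Following Geoghegan and Guzm\'an~\cite{GG}, we say a law holds \demph{stably} if it becomes valid when each variable is replaced by a suitable parenthesized product of new, distinct variables.
For finite $X$, let $X_\infty$ be the eventual value of the decreasing sequence $X_0=X$, $X_{j+1}=X_j*X_j$.

\begin{theorem}\label{thm:modular}
A $k$-associative operation on a set $X$ satisfies $C_{*,n}=C_{k,n}$ for all $n$ if and only if none of the laws
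\begin{equation}\label{eq:law}
y*(x_0*x_1*\dotsb*x_{m+1})=y*\bigl(x_0*(x_1*\dotsb*x_{m+1})\bigr),\qquad 1\le m<k,
\end{equation}
holds stably.
For finite $X$ this means that none of them holds on $X_\infty$, which for fixed $k$ can be tested in polynomial time.
\end{theorem}

Finally, Cs\'ak\'any and Waldhauser~\cite{CW} suggested that almost all finite operations are totally nonassociative; see also the introduction of~\cite{LW2}.
We confirm this.

\begin{theorem}\label{thm:random}
A uniformly random binary operation on a set of $\nu\ge2$ elements is totally nonassociative with probability at least $1-2\nu^2e^{-\nu/30}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:trees}--\ref{sec:reductions}.
In Section~\ref{sec:trees} we attach a linear operation to a substitution, that is, a grammar with exactly one production for each letter.
A law of this operation is a pair of trees that produce the same output from every starting label.
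Such grammars are known as DOS systems, and their ambiguity was studied by Ehrenfeucht, Haussler, and Rozenberg~\cite{EHR}.
We use no result of that paper, and we make no priority claim about ambiguity from a single starting word.

In Section~\ref{sec:machines} we encode a two-stack machine in a substitution so that a periodic computation gives a law.
The difficulty is the converse.
Since every letter can be expanded, fragments of computations appear inside one another, and no combination of fragments may give a law.
We arrange this by making the machine use its two stacks alternately, and we prove it in Section~\ref{sec:reductions}.
The argument there compares paths of rewriting steps by resolving overlaps, a method from Squier's theory~\cite{SOK} and the theory of diagram groups~\cite{GubaSapir}.

Sections~\ref{sec:modular} and~\ref{sec:random} prove Theorems~\ref{thm:modular} and~\ref{thm:random}, and depend only on Section~\ref{sec:binary}.
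Section~\ref{sec:questions} collects some open problems.

\section{Parenthesizations and substitutions}\label{sec:trees}

\subsection{Binary trees}\label{sec:binary}
We identify parenthesizations of $x_0*\dotsb*x_n$ with the set $\T_n$ of binary trees with leaves $0,\dotsc,n$, and write $s\wedge t$ for the tree with left subtree $s$ and right subtree $t$.
The function given by $t\in\T_n$ is $t(x_0,\dotsc,x_n)$, and $s\sim_*t$ means that $s,t\in\T_n$ give the same function.
For a list of trees $\mathbf r=(r_0,\dotsc,r_n)$, let $t[\mathbf r]$ be the tree obtained by \demph{grafting} $r_i$ onto leaf $i$ for each $i$.
Thus the law $s=t$ holds stably when $s[\mathbf r]\sim_*t[\mathbf r]$ for some $\mathbf r$.

The \demph{address} of a node records the path to it from the root, with $0$ for a left step and $1$ for a right step.
Let $u_i(t)$ be the address of leaf $i$.
The \demph{right comb} with $m\ge2$ leaves has leaf addresses $0,10,\dotsc,1^{m-2}0,1^{m-1}$, and its mirror image is the \demph{left comb}.
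A single node is a comb with one leaf.

An address $u$ determines an interval $I_u$: the empty address gives $[0,1]$, and $I_{u0}$ and $I_{u1}$ are the left and right halves of $I_u$.
For $t\in\T_n$ let
\[ \varphi_t:[0,1]\to[0,n+1] \]
be the increasing homeomorphism taking each $I_{u_i(t)}$ affinely onto $[i,i+1]$.
It determines $t$.
Given increasing homeomorphisms $f:[0,a]\to[0,b]$ and $f':[0,a']\to[0,b']$, placing them side by side gives $f\oplus f':[0,a+a']\to[0,b+b']$.
We have
\begin{equation}\label{eq:graft}
\varphi_{t[\mathbf r]}=(\varphi_{r_0}\oplus\dotsb\oplus\varphi_{r_n})\circ\varphi_t .
\end{equation}
For $s,t\in\T_n$ set $g_{s,t}:=\varphi_t^{-1}\circ\varphi_s$.
Then $g_{s,t}=\id$ if and only if $s=t$, and $g_{s[\mathbf r],t[\mathbf r]}=g_{s,t}$ by~\eqref{eq:graft}.

\subsection{Linear operations}
Let $V$ be a finite set with two maps $v\mapsto v\cdot0$ and $v\mapsto v\cdot1$ to itself.
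Addresses then act on $V$ from the right.
For a field $K$, define an operation on the space $K^V$ of functions $V\to K$ by
\begin{equation}\label{eq:op}
(x*y)(v):=x(v\cdot0)+y(v\cdot1).
\end{equation}
It has the form $Ax+By$ with matrices of zeros and ones.
Operations that copy coordinates in this way were used in~\cite{BHS2} to separate given pairs of parenthesizations.
The \demph{frontier} of $t\in\T_n$ from $v\in V$ is
\[ \fr_v(t):=\bigl(v\cdot u_0(t),\dotsc,v\cdot u_n(t)\bigr). \]

\begin{lemma}\label{lem:frontier}
For the operation \eqref{eq:op}, $s\sim_*t$ if and only if $\fr_v(s)=\fr_v(t)$ for all $v\in V$.
\end{lemma}

\begin{proof}
By induction, $t(x_0,\dotsc,x_n)(v)=\sum_i x_i(v\cdot u_i(t))$.
So the frontiers determine the function.
Taking one $x_i$ to be the indicator function of a point and the others to be zero recovers the frontiers.
\end{proof}

\begin{example}
Let $V=\ZZ/k\ZZ$ with $v\cdot0=v+1$ and $v\cdot1=v$.
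The frontier from $0$ counts, modulo $k$, the left steps leading to each leaf.
By~\cite[Proposition 2.11]{HH}, this operation has $C_{*,n}=C_{k,n}$.
\end{example}

\subsection{Substitutions}
In this paper a \demph{substitution} $\sigma$ on a finite alphabet $\Sigma$ assigns to each letter $a$ a word $\sigma(a)$ over $\Sigma$ of length at least three.
An \demph{expansion} $yaz\to y\sigma(a)z$ replaces the letter at one specified position of a word, and its reverse is a \demph{contraction}.
The \demph{map} of this expansion is the homeomorphism
\[ \id_{[0,|y|]}\oplus\varphi_r\oplus\id_{[0,|z|]}:\ [0,|yaz|]\to[0,|y\sigma(a)z|], \]
where $r$ is the right comb with $|\sigma(a)|$ leaves.
The contraction has the inverse map.
A \demph{path} is a finite sequence of consecutive expansions and contractions, and its map is the composite of their maps.

A path starting at $w$ with map $f$ may be performed inside a longer word $ywz$, where its map is $\id\oplus f\oplus\id$.
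Paths performed in disjoint factors commute: both orders give the same word and the same map.

We call a word $w$ \demph{rigid} if every path from $w$ to itself has the identity map.
If two words are joined by a path and one is rigid, then so is the other.
Every factor of a rigid word is rigid.

Let $V_\sigma$ be the set of words consisting of all letters and all nonempty proper suffixes of the words $\sigma(a)$.
For $v\in V_\sigma$, write $\sigma(v)=bw$ if $v$ is a letter, and $v=bw$ otherwise, where $b\in\Sigma$.
Set $v\cdot0:=b$ and $v\cdot1:=w$.
We denote the resulting operation~\eqref{eq:op} by $*_\sigma$.
Also let $\pi(a)$ be the second letter of $\sigma(a)$, so that $a\cdot10=\pi(a)$.

\begin{proposition}\label{prop:rigid}
Suppose there are a letter $Z$ and an integer $m$ with $\pi^m(a)=Z$ for all $a\in\Sigma$.
Then $*_\sigma$ is totally nonassociative if and only if $Z$ is rigid.
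\end{proposition}

\begin{proof}
Label the node at address $u$ of any tree by $Z\cdot u$.
Call a tree \demph{complete} if all its leaf labels are letters, so that its frontier from $Z$ is a word over $\Sigma$.
Expanding a letter $a$ of this word corresponds to grafting the right comb with $|\sigma(a)|$ leaves onto its leaf.
By~\eqref{eq:graft}, a sequence of expansions from $Z$ to $w$ therefore gives a complete tree $t$ with frontier $w$, and the sequence has map $\varphi_t$.
Every complete tree arises in this way.
Indeed, nodes whose labels are not letters must be internal, so below each internal node labeled by a letter $a$ the tree contains the whole right comb with $|\sigma(a)|$ leaves.

Suppose $s\ne t$ give the same function.
They have the same frontier from $Z$ by Lemma~\ref{lem:frontier}.
In both trees, graft the right comb with $|v|$ leaves onto each leaf labeled $v$.
This produces complete trees $s'$ and $t'$ with a common frontier $w$.
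Going from $Z$ to $w$ along $s'$ and returning along $t'$ is a path with map $g_{s',t'}=g_{s,t}\ne\id$.
Thus $Z$ is not rigid.

Conversely, take a path from $Z$ to $Z$ whose map is not the identity.
Suppose a contraction is followed by an expansion, say $w_1\leftarrow w\to w_2$.
If both concern the same position of $w$, they cancel.
Otherwise they commute and may be replaced by $w_1\to w'\leftarrow w_2$.
Neither change affects the map, so we may assume all expansions precede all contractions.
We obtain complete trees $s$ and $t$ with $\fr_Z(s)=\fr_Z(t)$ and $g_{s,t}\ne\id$.

Since $v\cdot0$ is always a letter, the address $u=0(10)^m$ satisfies $v\cdot u=Z$ for all $v\in V_\sigma$.
Choose a tree with a leaf at $u$ and graft either $s$ or $t$ onto that leaf.
The two resulting trees are different and have the same frontier from every $v$.
By Lemma~\ref{lem:frontier} they give the same function.
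\end{proof}

\section{Connections with machines}\label{sec:machines}

\subsection{Two-stack machines}
Our \demph{two-stack machines} have four disjoint finite sets of letters: \demph{left symbols}, \demph{right symbols}, \demph{odd states}, and \demph{even states}.
A \demph{configuration} is a word $uqv$, where $q$ is a state and $u$ and $v$ are possibly empty words of left and right symbols, respectively.
There are finitely many \demph{instructions} $\lambda_i\mapsto\rho_i$, $1\le i\le N$, with distinct $\lambda_i$.
Each has one of the forms
\[ a\,o\mapsto u\,e\quad\text{(a \demph{left instruction})},\qquad e\,b\mapsto o\,v\quad\text{(a \demph{right instruction})}. \]
Here $o$ is an odd state, $e$ is an even state, $a$ is a left symbol, $b$ is a right symbol, and $u,v$ are as above.
A \demph{step} replaces a factor $\lambda_i$ of a configuration by $\rho_i$.
At most one step is possible from each configuration.
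A configuration is \demph{periodic} if it recurs after a positive number of steps.

The undecidability of periodicity problems for machines is well known; see~\cite{BCN,KO}.
We prove the version we need.

\begin{lemma}\label{lem:machine}
From a Turing machine $T$ one can compute a two-stack machine $M$ and a configuration $w_0$ with the following properties.
If $T$ halts on the blank tape, then $w_0$ is periodic.
Otherwise $M$ has no periodic configuration.
\end{lemma}

\begin{proof}
We first build an auxiliary machine with instructions of the form $aqb\mapsto uq'v$.
Let $T$ have tape alphabet $\Gamma$, blank symbol $\square$, and initial state $q_0$.
The left and right symbols are two copies of $\Gamma\cup\{\diamond,\#\}$, which we write alike.
The states are $h$, $h'$, and $\rt q,\lt q$ for each state $q$ of $T$.
An instruction below that mentions only one neighbor of the state stands for all instructions obtained by adding an arbitrary, unchanged, neighbor on the other side.
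\begin{enumerate}
\item[(a)] $\rt q\,{\diamond}\mapsto{\diamond}\,\rt q$ and ${\diamond}\,\lt q\mapsto\lt q\,{\diamond}$.
\item[(b)] $\rt q\,\#\mapsto\rt q\,\square\,\#$ and $\#\,\lt q\mapsto\#\,\square\,\lt q$.
\item[(c)] Suppose $T$, reading $x\in\Gamma$ in state $q$, writes $y$ and enters state $p$.
Then $\rt q\,x$ and $x\,\lt q$ both become $y\,{\diamond}\,\rt p$ if $T$ moves right, and both become $\lt p\,{\diamond}\,y$ if $T$ moves left.
\item[(d)] If $T$ halts on reading $x\in\Gamma$ in state $q$, then $\rt q\,x\mapsto h$ and $x\,\lt q\mapsto h$.
\item[(e)] $z\,h\mapsto h$ and $h'z\mapsto h'$ for each symbol $z\ne\#$.
Also $\#\,h\mapsto\#\,h'$ and $h'\#\mapsto\rt{q_0}\,\#$.
\end{enumerate}
Let $w_0=\#\,\rt{q_0}\,\#$.
From any configuration containing $w_0$, the machine simulates $T$ on the blank tape between these two markers.
The scanned cell is the nearest symbol other than $\diamond$ in the direction of the arrow, and (b) supplies new blank cells.
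The state $h$ is reached if and only if $T$ halts, and then (e) restores $w_0$.
So $w_0$ is periodic if $T$ halts.

Now take any periodic run.
If it avoids $h$ and $h'$, it uses only (a), because (a) preserves length while (b) and (c) increase it.
This is impossible, as (a) keeps the state and moves it in one direction.
So the run visits $h$ or $h'$.
It cannot remain in either state, since erasing shortens the configuration.
The only way to leave $h$, and the only way to enter $h'$, is $\#h\mapsto\#h'$.
Hence the run uses this instruction, and on leaving $h'$ it contains the factor $w_0$.
By periodicity it reaches $h$ again, so $T$ halts.

To obtain $M$, replace each instruction $aqb\mapsto uq'v$ by
\[ a\,q\mapsto a\,[aq],\qquad [aq]\,b\mapsto[aqb]\,b,\qquad a\,[aqb]\mapsto u\,[aqb]',\qquad [aqb]'\,b\mapsto q'v, \]
listing repeated instructions only once.
The old states and the new states $[aqb]$ are odd, and the new states $[aq]$ and $[aqb]'$ are even.
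From an old state, four steps of $M$ amount to one auxiliary step.
Every infinite run of $M$ reaches an old state within three steps.
Hence both properties pass to $M$.
\end{proof}

\subsection{The substitution of a machine}
Fix a two-stack machine $M$ with $N\ge1$ instructions and a configuration $w_0$.
Let $\Sigma$ consist of the symbols and states of $M$, new letters $L_i,R_i,c_i$ for $1\le i\le N$, a letter $Z$, and two brackets $\langle$ and $\rangle$.
Put $\LL:=L_1\dotsm L_N$ and $\RR:=R_1\dotsm R_N$.
We encode a configuration $w$ as a word $\widehat w$, letter by letter, using
\[ \widehat a:=\LL\,a,\qquad \widehat q:=\LL\,q\,\RR,\qquad \widehat b:=b\,\RR \]
for left symbols $a$, states $q$, and right symbols $b$.
Then $\widehat w$ begins with $\LL$ and ends with $\RR$, so we may define $w^{(i)}$ by
\[ \widehat w=L_1\dotsm L_i\ w^{(i)}\ R_i\dotsm R_N. \]
One of the words $\lambda_i^{(i)}$ and $\rho_i^{(i)}$ contains an even state, and we call it $E_i$.
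The other contains an odd state, and we call it $O_i$.
List all letters of $\Sigma$ other than the $L_i$ and $R_i$ as $\theta_1,\theta_2,\dotsc$.
Our substitution is
\begin{equation}\label{eq:sigma}
\sigma(L_i):=L_iE_ic_i,\qquad \sigma(R_i):=c_iO_iR_i,\qquad \sigma(\theta_j):=\langle\,Z^j\,\widehat w_0\,\rangle .
\end{equation}

The map $\pi$ sends $L_i$ and $R_i$ to $L_{i+1}$ if $i<N$, and to a symbol or state if $i=N$.
It sends every $\theta_j$, including $Z$, to $Z$.
Thus $\pi^{N+1}$ is constantly $Z$, and Proposition~\ref{prop:rigid} applies.

Expanding the first letter of $L_iO_iR_i$ and the last letter of $L_iE_iR_i$ gives the same word:
\begin{equation}\label{eq:move}
L_iO_iR_i\ \longrightarrow\ L_iE_i\,c_i\,O_iR_i\ \longleftarrow\ L_iE_iR_i .
\end{equation}
The $i$th \demph{machine move} is the path~\eqref{eq:move}, directed from $L_i\lambda_i^{(i)}R_i$ to $L_i\rho_i^{(i)}R_i$.
If instruction $i$ takes a configuration $w$ to $w'$, then this move, performed inside the factor $\widehat\lambda_i$, takes $\widehat w$ to $\widehat{w'}$.

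\begin{proposition}\label{prop:periodic}
If $w_0$ is periodic, then $Z$ is not rigid.
\end{proposition}

\begin{proof}
One period of the run gives a path from $\widehat w_0$ to itself made of machine moves.
The \emph{offset} of a move is the number of letters before the factor it replaces.
Let $p$ be the least offset that occurs.
A move keeps the first letter of its factor, so after each move the $(p+1)$th letter of the word is the same letter $L_i$.
Hence every move of offset $p$ is the $i$th machine move.

By~\eqref{eq:move}, the map of such a move fixes $p$.
Its slope just to the right of $p$ is $2$ if instruction $i$ is a left instruction, and $1/2$ otherwise.
The moves of larger offset are the identity on $[0,p+1]$.
So the map of the whole path has slope $2^{\pm m}$ just to the right of $p$, for some $m\ge1$.
Therefore $\widehat w_0$ is not rigid.
It is a factor of $\sigma(Z)$, so neither $\sigma(Z)$ nor $Z$ is rigid.
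\end{proof}

\section{Proof by reductions}\label{sec:reductions}

We keep the substitution~\eqref{eq:sigma}.
Through the proof of Proposition~\ref{prop:aperiodic} we assume that $M$ has no periodic configuration.
The terms of the finite or infinite run $w_0,w_1,w_2,\dotsc$ are then distinct.

A \demph{reduction} of an arbitrary word over $\Sigma$ is one of the following replacements of a factor:
\begin{align*}
(\mathrm A_i)\quad & L_iE_ic_i\Rightarrow L_i, &
(\mathrm M_i)\quad & L_i\lambda_i^{(i)}R_i\Rightarrow L_i\rho_i^{(i)}R_i,\\
(\mathrm B_i)\quad & c_iO_iR_i\Rightarrow R_i, &
(\mathrm D_{j,m})\quad & \langle\,Z^j\,\widehat w_m\,\rangle\Rightarrow\theta_j .
\end{align*}
Each reduction stands for a specific path, and so has a map.
Types $\mathrm A_i$ and $\mathrm B_i$ are contractions, and $\mathrm M_i$ is the $i$th machine move.
Type $\mathrm D_{j,m}$ undoes the $m$ machine moves leading from $\widehat w_0$ to $\widehat w_m$, and then contracts.
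Every contraction is a reduction.
Two reductions of a word \demph{overlap} if the factors they replace share a position.

\begin{lemma}\label{lem:overlap}
Two different reductions of a word can overlap only in the following ways.

\noindent\textup{(i)} They have types $\mathrm A_i$ and $\mathrm B_i$, and share just the letter $c_i$ of a factor $L_iE_ic_iO_iR_i$.

\noindent\textup{(ii)} One has type $\mathrm D_{j,m}$, and the other is the machine move inside it taking $\widehat w_m$ to $\widehat w_{m+1}$.
\end{lemma}

\begin{proof}
A factor of type $\mathrm D$ begins with $\langle$, ends with $\rangle$, and has no other brackets.
So two overlapping factors of this type coincide.
Their indices $(j,m)$ agree because the $w_m$ are distinct.
A factor of another type contains no bracket and no $Z$.
If it meets one of type $\mathrm D_{j,m}$, it therefore lies inside $\widehat w_m$.
As $\widehat w_m$ contains none of $c_1,\dotsc,c_N$, its type is some $\mathrm M_i$.
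Deleting all $L$'s and $R$'s shows that $\lambda_i$ is a factor of $w_m$, and the unique state in $\widehat w_m$ fixes the position of the move.
This is case (ii).

It remains to treat types $\mathrm A$, $\mathrm B$, and $\mathrm M$.
Call the $L_i$ and the left symbols \demph{left letters}, and call the $R_i$ and the right symbols \demph{right letters}.
A factor of one of these types consists of left letters, then one state, then right letters, with an additional last letter $c_i$ in type $\mathrm A_i$ and an additional first letter $c_i$ in type $\mathrm B_i$.

Suppose two overlapping factors have their states at different positions.
Neither factor contains the state of the other, so a shared position lies after the state of one factor and before the state of the other.
Its letter can be neither a left letter nor a right letter.
It is thus a $c_i$ ending the first factor and beginning the second, which is case (i).

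Suppose instead that the two factors share their state, and that it is an even state $e$.
The following table lists the possible types and the part of the factor after $e$.
\[ \begin{array}{lll}
\mathrm A_i, & \text{instruction $i$ left:} & R_1\dotsm R_{i-1}\,c_i\\
\mathrm A_i, & \lambda_i=eb: & \RR\,b\,R_1\dotsm R_{i-1}\,c_i\\
\mathrm M_i, & \lambda_i=eb: & \RR\,b\,R_1\dotsm R_{i-1}\,R_i
\end{array} \]
In the last two rows $b$ determines $i$, since $e$ is fixed.
Hence the word listed for one type is never a prefix of the word listed for another.
The two reductions then have the same type and position, so they are equal.

For a shared odd state $o$, the parts before $o$ are as follows.
\[ \begin{array}{llr}
\mathrm B_i, & \text{instruction $i$ right:} & c_i\,L_{i+1}\dotsm L_N\\
\mathrm B_i, & \lambda_i=ao: & c_i\,L_{i+1}\dotsm L_N\,a\,\LL\\
\mathrm M_i, & \lambda_i=ao: & L_i\,L_{i+1}\dotsm L_N\,a\,\LL
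\end{array} \]
Now $a$ determines $i$ in the last two rows, no listed word is a suffix of another, and again the two reductions are equal.
\end{proof}

Sequences of reductions need not terminate.
The next lemma holds nevertheless, because each overlap is resolved by a single reduction.

\begin{lemma}\label{lem:confluence}
The map of any path from $w$ to $w'$ can be written as $g^{-1}\circ f$, where $f$ and $g$ are the maps of sequences of reductions from $w$ and from $w'$ to a common word.
\end{lemma}

\begin{proof}
We claim that two reductions $y\Rightarrow y_1$ and $y\Rightarrow y_2$ can each be continued by at most one reduction so as to reach a common word with the same map.
This is clear if they are equal.
If they do not overlap, they commute.
In case (i) of Lemma~\ref{lem:overlap}, the factor becomes $L_iO_iR_i$ or $L_iE_iR_i$.
The reduction $\mathrm M_i$ takes one of these to the other, and the maps agree by its definition~\eqref{eq:move}.
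In case (ii), the machine move followed by $\mathrm D_{j,m+1}$ has the same map as $\mathrm D_{j,m}$, again by definition.
This proves the claim.

Now induct on the length of the path.
Suppose the part traversed so far ends at $w'$ and has map $g^{-1}\circ f$, with common word $z$.
If the next step is an expansion from $w'$ to $w''$, it is the reverse of a reduction with some map $e$, and we replace $g$ by $g\circ e$.
Otherwise the next step is a reduction $w'\Rightarrow w''$ with some map $e$.
Apply the claim repeatedly along the sequence from $w'$ to $z$.
We obtain at most one reduction from $z$ to a word $z'$, with map $e'$, and a sequence of reductions from $w''$ to $z'$, with map $g'$, such that $e'\circ g=g'\circ e$.
Then $e\circ g^{-1}\circ f=(g')^{-1}\circ(e'\circ f)$, as required.
\end{proof}

\begin{proposition}\label{prop:aperiodic}
If $M$ has no periodic configuration, then every word over $\Sigma$ is rigid.
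\end{proposition}

\begin{proof}
The \emph{weight} of a word is its total number of brackets and letters $c_1,\dotsc,c_N$.
Machine moves preserve weight, and all other reductions lower it.
(Type $\mathrm D$ removes two brackets and creates only one letter.)
Among the words joined by paths to a given word, choose one, $w$, of least weight.
It suffices to prove that $w$ is rigid.
By Lemma~\ref{lem:confluence}, a path from $w$ to itself has map $g^{-1}\circ f$, where $f$ and $g$ come from two sequences of reductions from $w$ to the same word.
By the choice of $w$, both sequences consist of machine moves.

A \emph{block} of a word is an occurrence of a state together with the maximal string of left letters just before it and the maximal string of right letters just after it.
Different blocks are disjoint.
Deleting the $L$'s and $R$'s from a block leaves a configuration of $M$.
A machine move takes place inside one block and keeps the first and last letters of its factor.
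It replaces that block by another block, advances its configuration by one step, and leaves the other blocks unchanged.
By Lemma~\ref{lem:overlap}, at most one move is available in each block.
Moves in different blocks commute.
Hence the map of a sequence of machine moves from $w$ depends only on the number of moves made in each block.

If our two sequences made different numbers of moves in some block, then a run of $M$ would reach the same configuration at two different times.
That configuration would be periodic.
So the numbers agree and $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $T$, compute $M$ and $w_0$ by Lemma~\ref{lem:machine}, then $\sigma$ by~\eqref{eq:sigma}, and then the matrices of $*_\sigma$, which do not depend on $K$.
By Propositions~\ref{prop:periodic} and~\ref{prop:aperiodic}, the letter $Z$ is rigid if and only if $T$ does not halt.
Proposition~\ref{prop:rigid} gives the first assertion.

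Taking $|K|=2$ reduces the nonhalting problem to total nonassociativity of finite tables.
The latter property is $\Pi^0_1$, since each relation $s\sim_*t$ can be checked by a finite computation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A function as in (i) would give an algorithm for total nonassociativity.
For (ii), since $C_n^{1/n}\to4$, it suffices to show that the limit superior is less than $4$ whenever $s\sim_*t$ for two different trees, say with $m$ leaves.

Call a node of a tree \emph{bad} if it and its descendants form a copy of $s$.
Replacing this copy by $t$ preserves the function and lowers the number of bad nodes.
So $C_{*,n}$ is at most the number of trees in $\T_n$ without bad nodes.
The generating function $G(z)$ of these trees, counted by leaves, satisfies $G=z+G^2-z^m$.
Thus
\[ G(z)=\tfrac12\bigl(1-\sqrt{1-4z+4z^m}\,\bigr). \]
The radicand is positive on $[0,1/4]$.
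By Pringsheim's theorem, the radius of convergence of a series with nonnegative coefficients is a singular point, so here it exceeds $1/4$.
\end{proof}

\section{The modular case}\label{sec:modular}

The maps $g_{s,t}$ form Thompson's group $F$ under composition~\cite{CFP}.
For an operation $*$, let
\[ H:=\{g_{s,t}: s\sim_*t\}. \]
This is the group of stable associativities of Geoghegan and Guzm\'an~\cite{GG}.
We include the short proof of the properties we need.

\begin{lemma}\label{lem:stable}
The set $H$ is a subgroup of $F$, and $g_{s,t}\in H$ if and only if the law $s=t$ holds stably.
If $X$ is finite, this happens if and only if the law holds on $X_\infty$.
\end{lemma}

\begin{proof}
Any two trees can be made equal by grafting.
Grafting the same list onto both members of a pair preserves the relation $\sim_*$ and the element of $F$.
So two elements of $H$ can be written as $g_{s,t}$ and $g_{t,r}$ with $s\sim_*t\sim_*r$, and their composite $g_{s,r}$ lies in $H$.
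Also $g_{s,t}^{-1}=g_{t,s}$.

If $s=t$ holds stably, then $g_{s,t}\in H$.
Conversely, let $g_{s,t}=g_{s',t'}$ with $s'\sim_*t'$, and choose lists with $s[\mathbf r]=s'[\mathbf r']$.
Then $\varphi_{t[\mathbf r]}=\varphi_{t'[\mathbf r']}$, so $t[\mathbf r]=t'[\mathbf r']$ and $s[\mathbf r]\sim_*t[\mathbf r]$.

Let $X$ be finite.
Since $X_\infty*X_\infty=X_\infty$, the function of any tree takes every value in $X_\infty$.
So a law that holds stably holds on $X_\infty$.
For the converse, graft onto every leaf the tree whose leaves all have depth $|X|$; its function has image $X_\infty$.
\end{proof}

The \demph{left depth} $\delta_i(t)$ is the number of zeros in $u_i(t)$.
We use the following result of Hein and Huang~\cite[Proposition 2.11]{HH}: trees $s,t\in\T_n$ are related by applications of the $k$-associative law if and only if $\delta_i(s)\equiv\delta_i(t)\pmod k$ for all $i$.

Below, all points are dyadic rationals in $(0,1]$.
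A point $p$ is the right endpoint of some $I_u$, and $u$ is unique up to trailing ones.
Let $\kappa(p)\in\ZZ/k\ZZ$ be the number of zeros in $u$.
Then $\kappa(p/2)=\kappa(p)+1$, and $\kappa$ takes all values on every nonempty open subinterval of $(0,1)$.
For $g\in F$ set
\[ \Delta_g(p):=\kappa(g(p))-\kappa(p). \]
The map $g_{s,t}$ takes $I_{u_i(s)v}$ onto $I_{u_i(t)v}$ for every address $v$.
Hence $\Delta_{g_{s,t}}$ equals $\delta_i(t)-\delta_i(s)$ on $I_{u_i(s)}$ with its left endpoint removed.
In particular, $\Delta_g$ is a step function that vanishes near $1$.

Let $F^{(k)}$ be the subgroup of all $g\in F$ with $\Delta_g=0$.
Up to reflection, these are the digit-sum subgroups of Golan and Sapir~\cite{GS1}, who studied the overgroups of the one with $k=2$ in~\cite{GS2}.
Note that $\Delta_{gh}=\Delta_g\circ h$ for $h\in F^{(k)}$, and that $\Delta_g=\Delta_{g'}$ implies $g'g^{-1}\in F^{(k)}$.

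\begin{lemma}\label{lem:transitive}
Let $p_1<\dotsb<p_r=1$ and $p'_1<\dotsb<p'_r=1$ satisfy $\kappa(p_j)=\kappa(p'_j)$ for all $j$.
Then some $h\in F^{(k)}$ satisfies $h(p_j)=p'_j$ for all $j$.
\end{lemma}

\begin{proof}
Choose trees $s$ and $t$ whose leaf intervals have the $p_j$ and the $p'_j$, respectively, among their endpoints.
These points cut each sequence of left depths modulo $k$ into $r$ segments, the $j$th of which ends with $\kappa(p_j)$.
Grafting a left comb with $e+1$ leaves replaces an entry $d$ by $d+e,\dotsc,d+1,d$.
Doing this at the entries of a segment other than the first, we can make the segment decrease by $1$ modulo $k$ at each step.
Doing it at the first entry then lengthens the segment by any amount and keeps this property.
So we may assume the $j$th segments of $s$ and $t$ are equal for every $j$.
Take $h=g_{s,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
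By the result of Hein and Huang, $F^{(k)}\subseteq H$, with equality if and only if $C_{*,n}=C_{k,n}$ for all $n$.
The two sides of the $m$th law in~\eqref{eq:law} have left depths
\[ (1,\,m+1,\,m,\dotsc,1,0)\quad\text{and}\quad(1,\,1,\,m,\dotsc,1,0). \]
Let $g_m\in F$ be the corresponding element.
Then $\Delta_{g_m}$ is $-m$ on an interval $(a_m,b_m]$ and $0$ elsewhere, where $0<a_m<b_m<1$, $\kappa(a_m)=1$, and $\kappa(b_m)=m+1$.
In particular $g_m\notin F^{(k)}$.
By Lemma~\ref{lem:stable}, it remains to show that if $H\ne F^{(k)}$, then $H$ contains some $g_m$.

Take $g\in H\setminus F^{(k)}$.
Let $p_1<\dotsb<p_r=1$ be the right endpoints of the maximal intervals on which $\Delta_g$ is constant.
Since $\Delta_g$ is nonzero but vanishes near $1$, we have $r\ge2$.
Define $m\in\{1,\dotsc,k-1\}$ by $\Delta_g(p_2)-\Delta_g(p_1)=m$ in $\ZZ/k\ZZ$.
Choose $p\in(p_1,p_2)$ with $\kappa(p)=\kappa(p_1)$.
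By Lemma~\ref{lem:transitive}, some $h\in F^{(k)}$ sends $p$ to $p_1$ and fixes $p_2,\dotsc,p_r$.
Then $\Delta_{gh}-\Delta_g$ is $-m$ on $(p_1,p]$ and $0$ elsewhere.

The element $f=ghg^{-1}\in H$ satisfies $\Delta_f\circ g=\Delta_{gh}-\Delta_g$.
So $\Delta_f$ is $-m$ on $(a,b]$ and $0$ elsewhere, where $a=g(p_1)$ and $b=g(p)$.
Moreover $0<a<b<1$ and
\[ \kappa(b)-\kappa(a)=\Delta_g(p)-\Delta_g(p_1)=m. \]
Write $f=g_{s,t}$ with $s\sim_*t$, and let $\bullet$ be the tree with one node.
The element $g_{s\wedge\bullet,\,t\wedge\bullet}$ of $H$ has the same properties as $f$, with $a/2$ and $b/2$ in place of $a$ and $b$.
Repeating this replacement, we may assume $\kappa(a)=1$, and hence $\kappa(b)=m+1$.
Lemma~\ref{lem:transitive} now gives $h'\in F^{(k)}$ with $h'(a_m)=a$ and $h'(b_m)=b$.
Then $\Delta_{fh'}=\Delta_{g_m}$, so $g_m\in F^{(k)}fh'\subseteq H$.
\end{proof}

\section{Random operations}\label{sec:random}

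We give a sufficient condition for total nonassociativity that can be read off the multiplication table.
The proof extends the argument of Cs\'ak\'any and Waldhauser for the Sheffer function~\cite[4.2]{CW}.

\begin{proposition}\label{prop:criterion}
An operation on a set $X$ with $|X|\ge2$ is totally nonassociative if it satisfies the following three conditions.

\noindent\textup{(i)} $X*X=X$.

\noindent\textup{(ii)} For any $b\ne b'$ there is $a\in X$ with $a*b\ne a*b'$.

\noindent\textup{(iii)} For any $a\ne a'$ we have $a*X\not\subseteq a'*X$.
\end{proposition}

\begin{proof}
By (i) and induction, the function of every tree is surjective.
It also depends on its last variable.
Indeed, for $t_1\wedge t_2$, induction lets us change the value of $t_2$ from some $b$ to some $b'\ne b$ by changing only the last variable, and we may give $t_1$ the value $a$ provided by (ii).

Now suppose $s_1\wedge s_2\sim_*t_1\wedge t_2$, where $s_1$ has at most as many leaves as $t_1$.
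Grouping the variables, we have
\[ s_1(\mathbf x)*s_2(\mathbf y,\mathbf z)=t_1(\mathbf x,\mathbf y)*t_2(\mathbf z), \]
with $\mathbf y$ possibly empty.
Letting $\mathbf z$ vary gives $t_1(\mathbf x,\mathbf y)*X\subseteq s_1(\mathbf x)*X$.
By (iii), $t_1(\mathbf x,\mathbf y)=s_1(\mathbf x)$ for all $\mathbf x$ and $\mathbf y$.
Since $t_1$ depends on its last variable, $\mathbf y$ is empty and $s_1\sim_*t_1$.
Then $a*s_2(\mathbf z)=a*t_2(\mathbf z)$ for all $a\in X$, so $s_2\sim_*t_2$ by (ii).
Induction on the number of leaves gives $s_1=t_1$ and $s_2=t_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Condition (i) fails with probability at most $\nu(1-1/\nu)^{\nu^2}\le\nu e^{-\nu}$.
Condition (ii) fails with probability at most $\binom\nu2\nu^{-\nu}$.

For (iii), fix $a\ne a'$ and let $Y=|(a*X)\setminus(a'*X)|$.
A given element is missing from a given row with probability $\eta=(1-1/\nu)^\nu\in[1/4,1/2]$.
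Hence $\mathbb EY=\nu\eta(1-\eta)\ge3\nu/16$.
McDiarmid's inequality~\cite{McDiarmid} states that a function of $r$ independent variables, which changes by at most $1$ when one variable changes, falls below its mean by at least $\epsilon$ with probability at most $e^{-2\epsilon^2/r}$.
It applies to $Y$ as a function of the $2\nu$ entries of the two rows, and gives
\[ \Pr(Y=0)\le e^{-9\nu/256}\le e^{-\nu/30}. \]
So the hypotheses of Proposition~\ref{prop:criterion} fail with probability at most
\[ \nu e^{-\nu}+\tbinom\nu2\nu^{-\nu}+\nu(\nu-1)e^{-\nu/30}\le2\nu^2e^{-\nu/30}. \qedhere \]
\end{proof}

\section{Remarks and Questions}\label{sec:questions}

\subsection{}
The set $V_\sigma$ with initial state $Z$ is a finite tree automaton.
The elements $g_{s,t}$ with $\fr_Z(s)=\fr_Z(t)$ form the subgroup of $F$ that it accepts; see~\cite{Golan}.
By the proof of Proposition~\ref{prop:rigid}, this subgroup is trivial exactly when $Z$ is rigid.
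So it is also undecidable whether a finite tree automaton accepts a nontrivial element of $F$.

\subsection{}
When $A$ and $B$ are invertible, the operation $Ax+By$ is a linear quasigroup, and all its generalized associative laws are described in~\cite{LW2}.
Where else is the boundary of decidability?
Is total nonassociativity decidable for finite commutative operations, for finite idempotent operations, or for rational matrices $A$ and $B$ of a fixed size?

\subsection{}
Theorem~\ref{thm:modular} assumes $k$-associativity.
Other operations can have $C_{*,n}=C_{k,n}$, such as $x*y=x+\omega y$.
We do not know whether this numerical equality is decidable for arbitrary finite operations when $k\ge2$.

\subsection{}
Suppose $X=\{1,\dotsc,\nu\}$, $\nu*\nu=\nu$, and $a*b>\min(a,b)$ for all other pairs.
Then $X_\infty=\{\nu\}$, so $*$ is not totally nonassociative by Lemma~\ref{lem:stable}.
The proportion of such operations is
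\[ \frac1\nu\prod_{j=2}^{\nu}\Bigl(\frac{j-1}{\nu}\Bigr)^{2j-1}=e^{-(1/2+o(1))\nu^2}. \]
Does this give the true rate of decay of the failure probability in Theorem~\ref{thm:random}?

\end{document}
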